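\documentclass[12pt,letterpaper]{article}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{cor}{Corollary}
\newtheorem{defin}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\At}{\mathsf{At}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\hk}{\hat{k}}
\newcommand{\arb}{\langle ! \rangle}
\newcommand{\boo}{\langle !_0 \rangle}
\newcommand{\grp}[1]{\langle #1 \rangle}
\newcommand{\coa}[1]{\langle\![ #1 ]\!\rangle}
\newenvironment{pf}{\noindent\textsc{Proof.} }{\hfill$\Box$\par\bigskip}

\begin{document}

\title{\textsc{Independence of Quantifiers over Public Announcements}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arbitrary public announcement logic (APAL) quantifies over all epistemic announcements, and its Boolean variant (BAPAL) over propositional ones. Group announcement logic (GAL) quantifies over what a group of agents can say. Coalition announcement logic (CAL) describes what a group can guarantee when the other agents speak at the same time. It has been open (1) whether GAL can express everything that CAL can, and (2) whether APAL can express everything that GAL, CAL, or BAPAL can. We answer all of these questions negatively. More strongly, with two or more agents, none of the four kinds of quantifier is definable from the other three together. The main tool is a chain of models that project onto one less expressive model by bounded morphisms relative to a sublanguage, adapted from work on unawareness by Belardinelli and Schipper (2024). As a corollary, the sixteen languages obtained by combining the quantifiers are ordered in expressive power exactly by inclusion.
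\newline\newline
\textbf{Keywords:} Public announcements, coalitions, expressivity, unawareness.
\newline\newline
\textbf{JEL-Classifications:} D83, C70.
\end{abstract}

\section{Introduction}

Game theory, computer science, and philosophy share a model of public communication: an announcement deletes the states in which it is false (Plaza, 1989). Often one wants to know whether \emph{some} announcement would achieve a goal. Arbitrary public announcement logic (henceforth, \emph{APAL}) by Balbiani et al.\ (2008) has a quantifier for this purpose, ranging over all epistemic formulas. Its Boolean variant (\emph{BAPAL}) by van Ditmarsch and French (2022) admits only propositional formulas. Group announcement logic (\emph{GAL}) by {\AA}gotnes, Balbiani, van Ditmarsch, and Seban (2010) lets each member of a group announce something she knows. Coalition announcement logic (\emph{CAL}) by {\AA}gotnes and van Ditmarsch (2008) requires the group to succeed whatever the remaining agents announce simultaneously.\footnote{For an overview, see van Ditmarsch (2023). For computational aspects, see {\AA}gotnes, van Ditmarsch, and French (2016) and Galimullin and Kuijer (2023).}

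The logics have different motivations. APAL grew out of the question of which truths are knowable, and it does not ask who speaks. GAL and CAL are about the abilities of players. Whether these differences are differences in expressive power has been only partly understood. It is known that some properties expressible in APAL are not expressible in GAL ({\AA}gotnes et al., 2010), and likewise for BAPAL (van Ditmarsch and French, 2022). French, Galimullin, van Ditmarsch, and Alechina (2019) showed that CAL subsumes neither GAL nor APAL. These papers leave two questions, which to our knowledge have remained open. First, does GAL subsume CAL? Second, does APAL, whose quantifier has the widest range, subsume GAL, CAL, or BAPAL?

A short fictional exchange between a game theorist (G), a logician (L), and an economist (E) may convey the difficulty and our way around it.

\begin{description}
\item[G] A group announcement is a special announcement. If I can quantify over all announcements, why not over the special ones?

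\item[L] You would have to check afterwards that the announcement was special. The states that could tell you are gone.

\item[G] For coalitions, at least, I can let the group speak first and the others second.

\item[L] The first speech may destroy distinctions that the others would have used. That translation is known to fail.\footnote{See Galimullin (2021).} The hard part is to rule out every other translation.

\item[E] When we model unawareness, we describe one situation in richer and poorer vocabularies and project the former onto the latter. A formula mentions finitely many atoms. Why not treat it as unaware of the rest?

\item[L] Because its quantifiers range over all atoms. Your projections do not preserve them.

\item[E] Then take a long sequence of ever richer models. Suppose each can be cut down to any earlier one by an announcement that the projection does not register. Whatever is achievable stays achievable, so eventually nothing new happens.

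\item[G] But a coalition can gain a guarantee when the vocabulary grows, and lose it when the vocabulary grows again. That could go on forever.
\end{description}

We turn this into a proof that both questions have negative answers. In fact, for any finite set of at least two agents, \emph{none of the four kinds of quantifier can be defined even from the other three combined} (Corollary~\ref{main}). This also strengthens each of the separations cited above.

We take from Belardinelli and Schipper (2024) the idea of a family of epistemic models over different sets of atoms, connected by surjective bounded morphisms that respect only a sublanguage. They use it to relate the awareness structures of Fagin and Halpern (1988) to the unawareness structures of Heifetz, Meier, and Schipper (2006), in which events are inverse images of sets in less expressive spaces. Their morphisms build in turn on the bisimulations of van Ditmarsch et al.\ (2018). Our addition is that along suitable chains, quantified formulas \emph{eventually} denote such inverse images, although no single morphism need preserve them. The argument resembles the construction of existentially closed structures in model theory. The use of atoms that a formula does not mention goes back to Balbiani et al.\ (2008). The loss of definable sets after an announcement is also the theme of Baltag, \"Ozg\"un, and Vargas Sandoval (2023), who change the semantics to prevent it.

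Section~\ref{logics} recalls the logics and Section~\ref{chains} develops the method. Sections~\ref{group} and~\ref{coalition} apply it to group and coalition quantifiers. The other two quantifiers need only small models and are treated in Section~\ref{small}.

\section{Logics of Quantified Announcements}\label{logics}

Let $\At$ be a countably infinite set of atoms and $I$ a finite set of agents containing two distinct agents $a$ and $b$.

\begin{defin}[Model] A \emph{model} $M = \langle W, (\sim_i)_{i \in I}, \mathit{val} \rangle$ consists of
\begin{itemize}
\item a set of states $W$,
\item an equivalence relation $\sim_i$ on $W$ for each $i \in I$, whose classes we call \emph{$i$-cells},
\item a valuation $\mathit{val}: \At \longrightarrow 2^W$.
\end{itemize}
For $X \subseteq W$, the submodel $M|X$ restricts all three components to $X$.
\end{defin}

We allow empty submodels for convenience. With $p \in \At$, $i \in I$, and $J \subseteq I$, the full language is
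$$\varphi ::= \top \mid p \mid \neg\varphi \mid \varphi \wedge \varphi \mid k_i\varphi \mid \langle\varphi\rangle\varphi \mid \arb\varphi \mid \boo\varphi \mid \grp{J}\varphi \mid \coa{J}\varphi.$$
The last four operators are the arbitrary ($\mathsf{A}$), Boolean ($\mathsf{B}$), group ($\mathsf{G}$), and coalition ($\mathsf{C}$) \emph{quantifiers}. In $\grp{J}$ we take $J \neq \emptyset$, since $\grp{\emptyset}\varphi$ would be equivalent to $\varphi$. We write $\hk_i$ for $\neg k_i \neg$ and drop braces around single agents.

For $\Q \subseteq \{\mathsf{A},\mathsf{B},\mathsf{G},\mathsf{C}\}$, let $\Lang^{\Q}$ be the language with only the quantifiers of the kinds in $\Q$. Thus $\Lang^{\mathsf{A}}$, $\Lang^{\mathsf{B}}$, $\Lang^{\mathsf{G}}$, and $\Lang^{\mathsf{C}}$ are the languages of APAL, BAPAL, GAL, and CAL. For $\Phi \subseteq \At$, let $\Lang^{\Q}_{\Phi}$ be the sublanguage with atoms in $\Phi$. We write $\Lang_\Phi$ when all quantifiers are allowed. A formula is \emph{epistemic} if it is built from $\top$ and atoms by $\neg$, $\wedge$, and the $k_i$.

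We state the standard semantics in terms of sets of states. Denote by $[\varphi]^M$ the set of states of $M$ at which $\varphi$ holds. The clauses for $\top$, atoms, $\neg$, and $\wedge$ are the usual ones, and $k_i\varphi$ holds at $w$ if the $i$-cell of $w$ is included in $[\varphi]^M$.

\begin{defin}[Announceable Sets] A set $X$ of states of $M$ is
\begin{itemize}
\item \emph{definable} if $X = [\psi]^M$ for an epistemic formula $\psi$,
\item \emph{Boolean} if $X = [\psi]^M$ for a propositional formula $\psi$,
\item a \emph{$J$-set} if $X = \bigcap_{i \in J} X_i$, where each $X_i$ is a definable union of $i$-cells. The only $\emptyset$-set is $W$.
\end{itemize}
\end{defin}

The $J$-sets are exactly the extensions of the formulas $\bigwedge_{i \in J} k_i\psi_i$ with epistemic $\psi_i$. In all three clauses, the formulas may use any atoms of $\At$.

\begin{defin}[Semantics] The remaining operators are interpreted as follows:
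\begin{center}
\begin{tabular}{lcl}
$M,w \vDash \langle\psi\rangle\varphi$ & iff & $w \in [\psi]^M$ and $M|[\psi]^M, w \vDash \varphi$;\\
$M,w \vDash \arb\varphi$ & iff & $M|X, w \vDash \varphi$ for some definable $X \ni w$;\\
$M,w \vDash \boo\varphi$ & iff & $M|X, w \vDash \varphi$ for some Boolean $X \ni w$;\\
$M,w \vDash \grp{J}\varphi$ & iff & $M|X, w \vDash \varphi$ for some $J$-set $X \ni w$;\\
$M,w \vDash \coa{J}\varphi$ & iff & there is a $J$-set $X \ni w$ of $M$ such that\\
 & & $M|(X \cap Y), w \vDash \varphi$ for all $(I \setminus J)$-sets $Y \ni w$ of $M$.
\end{tabular}
\end{center}
\end{defin}

A formula is \emph{expressible} in a language if some formula of that language has the same extension in every model.

Successive announcements can be merged into one (Balbiani et al., 2008, {\AA}gotnes et al., 2010). We need this in the following form.

\begin{lem}[Composition]\label{composition} Let $Z \subseteq X \subseteq W$.
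\begin{itemize}
\item[(i)] If $X$ is definable in $M$ and $Z$ is definable in $M|X$, then $Z$ is definable in $M$.
\item[(ii)] If $X$ is Boolean in $M$ and $Z$ is Boolean in $M|X$, then $Z$ is Boolean in $M$.
\item[(iii)] If $j \in J$, $X$ is a $\{j\}$-set of $M$, and $Z$ is a $J$-set of $M|X$, then $Z$ is a $J$-set of $M$.
\end{itemize}
\end{lem}

\begin{pf} Let $\xi$ define $X$ in $M$ and $\psi$ define $Z$ in $M|X$. Replace recursively each subformula $k_i\chi$ of $\psi$ by $k_i(\xi \rightarrow \chi)$, and conjoin $\xi$. The result defines $Z$ in $M$ and is propositional if $\xi$ and $\psi$ are. This gives (i) and (ii).

For (iii), write $Z = \bigcap_{i \in J} Z_i$ with $Z_i$ a definable union of $i$-cells of $M|X$. Let $Z_i'$ be the union of the $i$-cells of $M$ that meet $Z_i$. It is definable by (i) and an application of $\hk_i$, and $Z_i' \cap X = Z_i$. Hence $Z = (X \cap Z_j') \cap \bigcap_{i \in J \setminus \{j\}} Z_i'$ is a $J$-set of $M$.
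\end{pf}

The following conventions apply in the rest of the paper. A formula has finitely many atoms. So to prove $\theta$ inexpressible in $\Lang^\Q$, it suffices to fix an arbitrary finite $\Phi \subseteq \At$ containing the atoms of $\theta$ and prove $\theta$ inexpressible in $\Lang^\Q_\Phi$. We call the atoms in $\At \setminus \Phi$ \emph{hidden}. A \emph{name} for a state is a hidden atom true at that state only. In the models we construct, atoms that are not mentioned are false everywhere, and \emph{every agent other than $a$ has the same cells as $b$}.

\section{Chains of Models over a Sublanguage}\label{chains}

We use two kinds of maps between models. The first is the surjective bounded morphism of Belardinelli and Schipper (2024) without its clause for awareness. It erases the hidden atoms.

\begin{defin}[$\Phi$-Morphism] A map $\pi$ from the states of $M$ to the states of $K$ is a \emph{$\Phi$-morphism} if it satisfies
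\begin{itemize}
\item[] \emph{Surjectivity:} every state of $K$ is a value of $\pi$,
\item[] \emph{Atomic harmony:} $w$ and $\pi(w)$ satisfy the same atoms of $\Phi$,
\item[] \emph{Forth and back:} for every $i \in I$, $\pi$ maps the $i$-cell of $w$ onto the $i$-cell of $\pi(w)$.
\end{itemize}
\end{defin}

For a set $E$ of states of $K$, we abbreviate $M|\pi^{-1}(E)$ by $M|E$. Note that $\pi$ restricts to a $\Phi$-morphism from $M|E$ to $K|E$.

The second kind of map may change the hidden atoms but keeps what can be said with them.

\begin{defin}[Relabeling] A bijection $g$ from the states of $M$ to the states of $N$ is a \emph{relabeling} if it is a $\Phi$-morphism and, for every set $X$, $X$ is Boolean in $M$ if and only if $g(X)$ is Boolean in $N$.
\end{defin}

\begin{lem}\label{relabel} If $g$ is a relabeling from $M$ to $N$, then $g([\varphi]^M) = [\varphi]^N$ for all $\varphi \in \Lang_\Phi$.
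\end{lem}

\begin{pf} The map $g$ is an isomorphism with respect to every $\sim_i$. The definable sets are generated from the Boolean sets by Boolean operations and by passing from a set to the union of the $i$-cells that meet it. Hence $g$ matches the definable sets of the two models, and also their $J$-sets. The Boolean sets of $M|X$ are the intersections of Boolean sets of $M$ with $X$, so $g$ restricts to a relabeling from $M|X$ to $N|g(X)$ for every $X$. The claim follows by induction on $\varphi$, for all relabelings simultaneously.
\end{pf}

As usual, $\omega$ and $\omega_1$ denote the first infinite and the first uncountable ordinal.

\begin{defin}[Chain] Let $\lambda \in \{\omega, \omega_1\}$ and let $K$ be a model with fewer than $\lambda$ states. A \emph{chain over $K$} is a sequence of models $(M_\alpha)_{\alpha < \lambda}$ with $\Phi$-morphisms $\pi_\alpha: M_\alpha \longrightarrow K$. A \emph{comparison} $(\alpha, \beta, E, s, t)$ consists of
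\begin{itemize}
\item indices $\alpha < \beta < \lambda$,
\item a set $E$ of states of $K$,
\item states $s$ of $M_\alpha|E$ and $t$ of $M_\beta|E$ with $\pi_\alpha(s) = \pi_\beta(t)$.
\end{itemize}
A quantifier $\Diamond$ is \emph{increasing} along the chain if, for every comparison and every $\varphi \in \Lang_\Phi$,
$$M_\alpha|E, s \vDash \Diamond\varphi \quad \mbox{implies} \quad M_\beta|E, t \vDash \Diamond\varphi.$$
It is \emph{decreasing} if the converse implication always holds.
\end{defin}

It matters that $s$ and $t$ are \emph{any} two states with the same projection. This is what makes quantified formulas eventually denote events based in $K$.

\begin{prop}[Stabilization]\label{stabilization} Suppose that each quantifier of $\Lang^\Q$ is increasing or decreasing along a chain over $K$. For every $\varphi \in \Lang^\Q_\Phi$ and every set $E$ of states of $K$, there are $D \subseteq E$ and $\gamma < \lambda$ such that
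$$[\varphi]^{M_\beta|E} = \pi_\beta^{-1}(D) \quad \mbox{for all } \beta \mbox{ with } \gamma \leq \beta < \lambda.$$
\end{prop}

\begin{pf} We use induction on $\varphi$, for all $E$ simultaneously. The case $\top$ is trivial, and atoms are covered by Atomic harmony. For negations and conjunctions, take complements in $E$ and intersections, and the larger of the bounds $\gamma$.

Consider $k_i\psi$, and let $D$ work for $\psi$ and $E$. Since $\pi_\beta$ maps the $i$-cells of $M_\beta|E$ onto those of $K|E$, the set of $x \in E$ whose $i$-cell in $K|E$ is included in $D$ works for $k_i\psi$ and $E$.

Consider $\langle\psi\rangle\chi$. Let $D$ work for $\psi$ and $E$, and let $D'$ work for $\chi$ and $D$. For large $\beta$, announcing $\psi$ in $M_\beta|E$ yields $M_\beta|D$. So $D'$ works for $\langle\psi\rangle\chi$ and $E$.

Consider $\Diamond\psi$ with $\Diamond$ increasing. Let $D$ be the set of $x \in E$ for which there are an index $\alpha_x$ and a state $s \in \pi_{\alpha_x}^{-1}(x)$ with $M_{\alpha_x}|E, s \vDash \Diamond\psi$. By definition, $[\Diamond\psi]^{M_\beta|E} \subseteq \pi_\beta^{-1}(D)$ for every $\beta$. Since $D$ has fewer than $\lambda$ elements, some $\gamma < \lambda$ exceeds all the chosen $\alpha_x$. For $\beta \geq \gamma$, the reverse inclusion holds because $\Diamond$ is increasing.

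If $\Diamond$ is decreasing, apply the last argument to $\neg\Diamond\psi$ and take the complement in $E$.
\end{pf}

We will verify the hypothesis by finding earlier models inside later ones. Call a set $X$ of states of $M_\beta|E$ a \emph{copy} for the comparison $(\alpha,\beta,E,s,t)$ if there is a relabeling from $M_\alpha|E$ to $(M_\beta|E)|X$ that sends $s$ to $t$.

\begin{lem}\label{copies} Given a chain:
\begin{itemize}
\item[(i)] If every comparison has a copy that is Boolean in $M_\beta|E$, then $\arb$ and $\boo$ are increasing.
\item[(ii)] If every comparison has a copy that is a $\{j\}$-set of $M_\beta|E$, then $\grp{J}$ is increasing for every $J \ni j$.
\end{itemize}
\end{lem}

\begin{pf} Let $\Diamond$ be the quantifier in question, $X$ the copy, and $M_\alpha|E, s \vDash \Diamond\varphi$. By Lemma~\ref{relabel}, $(M_\beta|E)|X, t \vDash \Diamond\varphi$. By Lemma~\ref{composition}, the set that witnesses this also witnesses $M_\beta|E, t \vDash \Diamond\varphi$.
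\end{pf}

\section{From Coalitions to Groups}\label{group}

In this section, we show that coalition quantifiers cannot define group quantifiers, even with the help of $\arb$ and $\boo$. The models encode graphs. Agent $a$ can delete vertices and agent $b$ can delete arcs. Only a quantifier that lets $a$ act alone can tell an arc that was never there from one that was deleted.

For $n < \omega$, let $\Gamma_n$ be the complete graph on $\{1, \dots, n+3\}$ if $n$ is even, and that graph without the edge $\{1,2\}$ if $n$ is odd. Each edge $\{x,y\}$ gives two \emph{arcs}, $(x,y)$ and $(y,x)$.

\begin{defin}[Graph Models] The model $M_n$ is defined as follows:
\begin{itemize}
\item Each arc $(x,y)$ of $\Gamma_n$ has two states, its \emph{tail} $(x,y,1)$, located at $x$, and its \emph{head} $(x,y,0)$, located at $y$.
\item An $a$-cell consists of all states located at one vertex.
\item A $b$-cell consists of the two states of one arc.
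\item The atom $p \in \Phi$ is true exactly at the tails, and every state has a name.
\end{itemize}
\end{defin}

Let $K$ have states $0$ and $1$, forming one cell for each agent, with $p$ true only at $1$. Every cell of $M_n$ contains a tail and a head. So $\pi_n(x,y,\varepsilon) := \varepsilon$ is a $\Phi$-morphism, and $(M_n)_{n<\omega}$ is a chain over $K$. Because of the names, every set of states is Boolean in every submodel of $M_n$.

\begin{lem}\label{graphmonotone} Along this chain, $\arb$ and $\boo$ are increasing, and every $\coa{J}$ is increasing or decreasing.
\end{lem}

\begin{pf} Take a comparison with $s = (x,y,\varepsilon)$ and $t = (x',y',\varepsilon)$. The edge $\{x',y'\}$ lies in a clique of $\Gamma_\beta$ with at least $\beta + 2 \geq \alpha + 3$ vertices. Indeed, for odd $\beta$ it suffices to omit one of the vertices $1$ and $2$ that is not on this edge. Map the vertices of $\Gamma_\alpha$ injectively into the clique so that $x \mapsto x'$ and $y \mapsto y'$. This induces a relabeling from $M_\alpha|E$ to a submodel $N|X$ of $N := M_\beta|E$ that sends $s$ to $t$. The copy $X$ is Boolean and is a union of $b$-cells of $N$. Lemma~\ref{copies} gives the first claim.

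For the second claim, Lemma~\ref{relabel} lets us compare $N|X$ with $N$ at $t$. We use two facts about any $J' \subseteq I$:
\begin{itemize}
\item[1.] If $Z$ is a $J'$-set of $N$, then $Z \cap X$ is a $J'$-set of $N|X$. This holds because all sets are definable in $N|X$.
\item[2.] If $J'$ contains an agent $j \neq a$, then every $J'$-set of $N|X$ is a $J'$-set of $N$. This is Lemma~\ref{composition}(iii), since $X$ is a $\{j\}$-set.
\end{itemize}

Suppose that $J$ contains an agent other than $a$, and let $Z$ witness $N|X, t \vDash \coa{J}\varphi$. By 2., $Z$ is a $J$-set of $N$. Let $Y \ni t$ be an $(I \setminus J)$-set of $N$. Since $Z \cap Y = Z \cap (Y \cap X)$, fact 1.\ gives $N|(Z \cap Y), t \vDash \varphi$. Thus $\coa{J}$ is increasing.

Otherwise $b \in I \setminus J$. Let $Z$ witness $N, t \vDash \coa{J}\varphi$. By 1., $Z \cap X$ is a $J$-set of $N|X$. By 2., every $(I \setminus J)$-set $Y \ni t$ of $N|X$ is one of $N$, and $(Z \cap X) \cap Y = Z \cap Y$. So $Z \cap X$ witnesses $N|X, t \vDash \coa{J}\varphi$. Thus $\coa{J}$ is decreasing.
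\end{pf}

In a submodel of $M_n$, call an arc \emph{intact} if both of its states are present, and call a vertex a \emph{sink} if no intact arc leaves it. Define
$$\nabla\psi := \hk_a(p \wedge \hk_b(\neg p \wedge \psi)) \quad \mbox{and} \quad \sigma := \neg\nabla\top.$$
At a state located at $x$, the formula $\nabla\psi$ says that $\psi$ holds at the head of some intact arc leaving $x$, and $\sigma$ says that $x$ is a sink. Let
$$\theta_{\mathsf{G}} := \grp{a}\big( \grp{b}\nabla\nabla\sigma \wedge \neg\grp{b}(\nabla\nabla\sigma \wedge \nabla\sigma) \big).$$

\begin{lem}\label{graphparity} $M_n, (1,3,1) \vDash \theta_{\mathsf{G}}$ if and only if $n$ is odd.
\end{lem}

\begin{pf} Let $n$ be odd, and let $a$ keep the cells of the vertices $1$, $2$, and $3$. If $b$ then keeps just the arcs $(1,3)$ and $(3,2)$, the formula $\nabla\nabla\sigma$ becomes true. Whatever $b$ keeps, $(1,3)$ is the only arc leaving $1$ that can be intact. So $\nabla\nabla\sigma$ requires that $3$ is not a sink, while $\nabla\sigma$ requires that it is. Hence $\theta_{\mathsf{G}}$ holds.

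Let $n$ be even. Suppose that after some announcement of $a$, a $\{b\}$-set $Y$ makes $\nabla\nabla\sigma$ true. Then $Y$ contains intact arcs $(1,y)$ and $(y,z)$ with $z$ a sink. Since $1$ is not a sink, $z \neq 1$, so $(1,z)$ is an arc of $\Gamma_n$. Agent $a$ has kept the cells of $1$ and $z$, and with them both states of this arc. Adding these two states to $Y$ gives a $\{b\}$-set in which $z$ is still a sink. It makes $\nabla\nabla\sigma \wedge \nabla\sigma$ true. Hence $\theta_{\mathsf{G}}$ fails.
\end{pf}

\begin{prop}\label{propG} The GAL formula $\theta_{\mathsf{G}}$ is not expressible in $\Lang^{\mathsf{A},\mathsf{B},\mathsf{C}}$, even over finite models.
\end{prop}

\begin{pf} By Lemma~\ref{graphmonotone} and Proposition~\ref{stabilization} with $E = \{0,1\}$, the truth value of any formula of $\Lang^{\mathsf{A},\mathsf{B},\mathsf{C}}_\Phi$ at the state $(1,3,1)$ of $M_n$ is eventually constant in $n$. By Lemma~\ref{graphparity}, that of $\theta_{\mathsf{G}}$ is not.
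\end{pf}

\section{From Groups to Coalitions}\label{coalition}

The other direction needs a different kind of chain. In a finite model in which every state has a name, $\coa{a}\varphi$ is equivalent to $\grp{a}\neg\grp{I \setminus \{a\}}\neg\varphi$. So we keep the states and cells fixed and let only the hidden vocabulary grow. We arrange that either agent can discard the recent vocabulary without leaving a trace in $\Phi$. A coalition formula will say that $a$ can pose a problem that $b$ lacks the words to solve.

\subsection{The Models}

The states are
$$h_n,\; o_n,\; e_n,\; u_n,\; v_n,\; m_{n,j},\; l_{n,j,r} \qquad (n \in \Z,\; j, r \in \N),$$
where $0 \in \N$. We call $n$ the \emph{index} of the state. States with one of the first five letters are \emph{core} states, and the $l_{n,j,r}$ are \emph{leaves}. The cells are as follows:
\begin{itemize}
\item The $a$-cells are $H := \{h_n : n \in \Z\}$, the sets
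$$A_n := \{o_n, e_{n+1}, v_n\} \cup \{m_{n,j} : j \in \N\},$$
and the singletons $\{u_n\}$ and $\{l_{n,j,r}\}$.
\item The $b$-cells are the sets $B_n := \{h_n, o_n, e_n, u_n\}$, the singletons $\{v_n\}$, and the \emph{blocks}
$$\{m_{n,j}\} \cup \{l_{n,j,r} : r \in \N\}.$$
\end{itemize}
Thus $\dots, B_n, A_n, B_{n+1}, A_{n+1}, \dots$ is a two-way infinite path of overlapping cells, and $H$ meets every $B_n$. Agent $a$ can delete states $u_n$, and agent $b$ states $v_n$, without breaking the path. We call the union of the blocks with index $n$ the \emph{archive at $n$}. Hidden atoms will be true only at leaves.

Let $(f_\alpha)_{\alpha<\omega_1}$ be functions from $\Z$ to $\N$ such that $f_0 = 0$ and
\begin{equation}\label{dominate}
\alpha < \beta \quad \mbox{implies} \quad f_\alpha(n) \leq f_\beta(n) \mbox{ for all but finitely many } n.
\end{equation}
We choose them in Lemma~\ref{scale}. Put $S_\alpha := \{l_{n,j,0} : n \in \Z,\ j < f_\alpha(n)\}$. Each $S_\alpha$ meets each archive in a finite set, and $S_\alpha \setminus S_\beta$ is finite for $\alpha \leq \beta$.

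\begin{defin}[Archive Models] For $\beta < \omega_1$, the model $M_\beta$ has the states and cells above and the following valuation:
\begin{itemize}
\item Atoms $p_o, p_e, p_u, p_v \in \Phi$ are true exactly at the states with the respective letter.
\item Every leaf has a name.
\item For each $\alpha \leq \beta$, a hidden atom $q_\alpha$ is true exactly on $S_\alpha$.
\end{itemize}
\end{defin}

Each $M_\beta$ needs only countably many hidden atoms, which we choose separately for each $\beta$. Up to this choice, earlier models arise from later ones by dropping atoms.

Let $K$ be defined in the same way but with $j$ and $r$ restricted to $0$ and without hidden atoms. The map $\pi$ that replaces $j$ and $r$ by $0$ sends cells onto cells. It is a $\Phi$-morphism from every $M_\beta$ to $K$. Since $K$ is countable, $(M_\beta)_{\beta<\omega_1}$ is a chain over $K$.

\subsection{Discarding Vocabulary}

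\begin{lem}\label{forget} Along this chain, $\arb$, $\boo$, and every $\grp{J}$ are increasing.
\end{lem}

\begin{pf} Take a comparison $(\alpha,\beta,E,s,t)$. The states $s$ and $t$ have the same letter and the same index, say $n_0$. Both $M_\alpha|E$ and $M_\beta|E$ have the set of states $W_E := \pi^{-1}(E)$. In this proof, blocks and archives are understood as intersected with $W_E$. Define
\begin{align*}
R &:= \{l_{n,j,0} \in W_E : n \neq n_0,\ j < f_\alpha(n)\},\\
T &:= \{l_{n,j,0} \in W_E : n \neq n_0,\ f_\alpha(n) \leq j < f_\beta(n)\}.
\end{align*}
The set $T$ differs from $[q_\beta \wedge \neg q_\alpha]^{M_\beta|E}$ by finitely many leaves. As leaves have names, $T$ is Boolean in $M_\beta|E$. Let $X_a := W_E \setminus T$, and let $X_b$ be $W_E$ without the blocks that meet $T$. Then $X_a$ is a Boolean $\{a\}$-set, and $X_b$ is an $\{i\}$-set for every $i \neq a$. By Lemma~\ref{copies}, it suffices to show that both are copies. Let $X$ be either of them.

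\emph{The bijection:} Define $g: W_E \longrightarrow X$ piecewise.
\begin{itemize}
\item On core states, $g$ is the identity. If $s$ is a core state, then $s = t$.
\item The archive at $n_0$ is included in $X$. If it contains $s$ and $t$, let $g$ permute its blocks, and the leaves within blocks, so that $g(s) = t$. Otherwise let $g$ be the identity on it.
\item Let $n \neq n_0$. From the archive at $n$, the set $X$ omits either one leaf from each of finitely many blocks or finitely many entire blocks. Only blocks with $j \geq f_\alpha(n)$ are affected. If anything is omitted, then the archive has infinitely many blocks, each with infinitely many leaves. In the first case, renumber the leaves within each affected block. In the second case, renumber the blocks with $j \geq f_\alpha(n)$. Either way, we get a bijection from the archive onto its remainder that preserves letters, sends blocks onto blocks, and fixes every state with $j < f_\alpha(n)$.
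\end{itemize}
The map $g$ preserves letters and indices, and two states lie in a common block if and only if their images do. Hence $g$ is a bijective $\Phi$-morphism from $M_\alpha|E$ to $(M_\beta|E)|X$. It sends $s$ to $t$ and is the identity on $R$.

\emph{The Boolean sets:} It remains to show that the extension of each hidden atom in either model corresponds under $g$ to a Boolean set of the other. For names this is clear, because finite sets of leaves are Boolean in both. Write $\doteq$ for equality up to finitely many leaves.

In $M_\alpha|E$, we have $[q_\gamma] \doteq S_\gamma \cap R$ for all $\gamma \leq \alpha$, because $S_\gamma \setminus S_\alpha$ and $(S_\alpha \cap W_E) \setminus R$ are finite. In $(M_\beta|E)|X$, we have $[q_\gamma] \doteq S_\gamma \cap R$ for all $\gamma \leq \beta$, because $R \subseteq X$ and the sets $S_\gamma \setminus S_\beta$ and $(S_\beta \cap X) \setminus R$ are finite. Moreover, $S_\gamma \cap R \doteq R = S_\alpha \cap R$ for $\gamma \geq \alpha$. Since $g$ is the identity on $R$, it follows that
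$$g\big([q_{\min(\gamma,\alpha)}]^{M_\alpha|E}\big) \doteq [q_\gamma]^{(M_\beta|E)|X} \quad \mbox{for all } \gamma \leq \beta.$$
This covers all the atoms $q_\gamma$ of both models. Thus $g$ is a relabeling.
\end{pf}

\subsection{A Game of Problems and Solutions}

We next determine what the agents can say about the states $u_n$ and $v_n$. Let $\Alg_\beta$ be the smallest Boolean algebra of subsets of $\Z$ that is closed under translations and contains the finite sets as well as the sets
$$\{n : f_\alpha(n) < f_\gamma(n)\} \qquad (\alpha, \gamma \leq \beta).$$
This algebra is countable.

\begin{lem}\label{definable} In $M_\beta$:
\begin{itemize}
\item[(i)] If $U \in \Alg_\beta$, then $\{u_n : n \in U\}$ and $\{v_n : n \in U\}$ are definable.
\item[(ii)] If $X$ is definable, then $\{n : u_n \in X\}$ and $\{n : v_n \in X\}$ belong to $\Alg_\beta$.
\end{itemize}
\end{lem}

\begin{pf} (i) Say that $\psi$ \emph{codes} $U$ if it defines $\{o_n : n \in U\}$. The sets coded by epistemic formulas form a Boolean algebra. The formula $p_o \wedge \hk_a\hk_b\chi$ codes $\{n\}$ if $\chi$ is the name of $l_{n,0,0}$. It codes $\{n : f_\alpha(n) < f_\gamma(n)\}$ if $\chi$ is $q_\gamma \wedge \neg q_\alpha$. If $\psi$ codes $U$, then $p_o \wedge \hk_b(p_e \wedge \hk_a\psi)$ codes $U+1$ and $p_o \wedge \hk_a(p_e \wedge \hk_b\psi)$ codes $U-1$. So every $U \in \Alg_\beta$ is coded by some $\psi$. The two required sets are defined by $p_u \wedge \hk_b\psi$ and $p_v \wedge \hk_a\psi$.

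(ii) Let $\Theta$ be the finite set of atoms of a formula defining $X$. The \emph{color} of a leaf is the set of atoms of $\Theta$ true at it. The \emph{type} of a block is the set of colors of its leaves. For a type $\tau$, let $N_\tau$ be the set of $n$ such that some block with index $n$ has type $\tau$. Except at the finitely many indices where a name in $\Theta$ is true, the types occurring at $n$ are determined by the order relations among the numbers $f_0(n) = 0$ and $f_\alpha(n)$, $q_\alpha \in \Theta$. Hence $N_\tau \in \Alg_\beta$.

Let the \emph{kind} of a state consist of its letter, the type of its block if it lies in one, and its color if it is a leaf. There are finitely many kinds. We claim that for each epistemic formula $\chi$ with atoms in $\Theta$ and each kind $\kappa$, there is $U(\chi,\kappa) \in \Alg_\beta$ such that a state of kind $\kappa$ and index $n$ satisfies $\chi$ if and only if $n \in U(\chi,\kappa)$. Applied to the letters $u$ and $v$, this proves (ii).

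We use induction on $\chi$. The kind determines the truth of the atoms of $\Theta$, and the Boolean cases are immediate. Consider $\hk_i\chi$ at a state of kind $\kappa$ and index $n$.
\begin{itemize}
\item If the $i$-cell is $H$, the truth value does not depend on $n$, so $\emptyset$ or $\Z$ will do.
\item If the $i$-cell is a singleton, a block, or $B_n$, then all its states have index $n$, and the set of their kinds is determined by $\kappa$. Take the union of the corresponding sets $U(\chi,\kappa')$.
\item Otherwise the $i$-cell is $A_{n'}$, with $n' = n-1$ if the letter is $e$ and $n' = n$ if not. The set of $n'$ such that $\chi$ holds somewhere in $A_{n'}$ is
$$U(\chi,o) \cup \big(U(\chi,e) - 1\big) \cup U(\chi,v) \cup \bigcup_\tau \big( N_\tau \cap U(\chi,(m,\tau)) \big).$$
This set and its translates belong to $\Alg_\beta$.
\end{itemize}
This completes the induction.
\end{pf}

For $V \subseteq \Z$, let $\partial V$ be the set of $n$ such that exactly one of $n$ and $n-1$ is in $V$. Every $U \subseteq \Z$ equals $\partial V$ for some $V$: put $0 \notin V$ and solve recursively in both directions. Call an algebra $\Alg$ of subsets of $\Z$ \emph{solvable} if every $U \in \Alg$ equals $\partial V$ for some $V \in \Alg$. Define
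\begin{align*}
\mathit{legal} &:= k_a \hk_b p_o,\\
\mathit{whole} &:= k_a k_b \big( (p_o \vee p_e) \rightarrow (\hk_a p_o \wedge \hk_a p_e) \big),\\
\mathit{match} &:= k_a \Big( \hk_b p_u \leftrightarrow \neg\big( \hk_b(p_o \wedge \hk_a p_v) \leftrightarrow \hk_b(p_e \wedge \hk_a p_v) \big) \Big),\\
\theta_{\mathsf{C}} &:= \coa{a}\big( \mathit{legal} \wedge \neg(\mathit{whole} \wedge \mathit{match}) \big).
\end{align*}

\begin{lem}\label{game} $M_\beta, h_0 \vDash \theta_{\mathsf{C}}$ if and only if $\Alg_\beta$ is not solvable.
\end{lem}

\begin{pf} Let $X \ni h_0$ be an $\{a\}$-set and $Y \ni h_0$ an $(I \setminus \{a\})$-set, that is, a definable union of $b$-cells. Then $H \subseteq X$ and $B_0 \subseteq Y$. Put $U_X := \{n : u_n \in X\}$ and $V_Y := \{n : v_n \in Y\}$. We evaluate the three formulas at $h_0$ in $M_\beta|(X \cap Y)$.

If $X$ omits some $A_n$, then $\mathit{legal}$ fails when $Y$ is the set of all states. If $X$ includes every $A_n$, then $\mathit{legal}$ holds for every $Y$. So only sets $X$ of the second sort matter. For these, $\mathit{whole}$ says that $B_n \subseteq Y$ implies $B_{n-1} \cup B_{n+1} \subseteq Y$, and hence that $Y$ includes every $B_n$. In that case $u_n$ survives if and only if $n \in U_X$, and $v_n$ survives if and only if $n \in V_Y$. Since $o_n \in A_n$ and $e_n \in A_{n-1}$, the formula $\mathit{match}$ then says that $U_X = \partial V_Y$.

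By Lemma~\ref{definable}(ii), $U_X$ and $V_Y$ belong to $\Alg_\beta$. By Lemma~\ref{definable}(i), all $U, V \in \Alg_\beta$ arise in this way, from the complements of $\{u_n : n \notin U\}$ and $\{v_n : n \notin V\}$. These include every $A_n$ and every $B_n$, respectively. Thus $\theta_{\mathsf{C}}$ holds if and only if some $U \in \Alg_\beta$ differs from $\partial V$ for all $V \in \Alg_\beta$.
\end{pf}

It remains to choose the functions $f_\alpha$ so that solvability never stabilizes. For an algebra $\Alg$ closed under translations and $U \subseteq \Z$, denote by $\Alg[U]$ the Boolean algebra generated by $\Alg$ and the translates of $U$.

\begin{lem}\label{generic} If $\Alg$ is countable and closed under translations, then $\Alg[U]$ is not solvable for some $U \subseteq \Z$.
\end{lem}

\begin{pf} Each member of $\Alg[U]$ has the form $F(U)$, where $F$ is a Boolean term in members of $\Alg$ and translates of $U$. There are countably many such terms. Fix one, and let $d$ bound the absolute values of its translations. Whether $n \in F(U)$ depends only on $n$ and $U \cap [n-d, n+d]$. So $C_F := \{U : \partial F(U) = U\}$ is closed in the product space $2^{\Z}$.

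If $U = \partial V$ and $n > 0$, then $U \cap (-n, n]$ has an odd number of elements if and only if exactly one of $n$ and $-n$ is in $V$. Suppose that $C_F$ has nonempty interior. Then it contains sets $U$ and $U'$ that differ at exactly one integer $r$. For $n > |r| + d$, the sets $F(U)$ and $F(U')$ agree at $n$ and at $-n$, while the sizes of $U \cap (-n,n]$ and $U' \cap (-n,n]$ differ by one. This is a contradiction.

By the Baire category theorem, some $U$ lies in no $C_F$. This $U$ belongs to $\Alg[U]$ and is not $\partial V$ for any $V \in \Alg[U]$.
\end{pf}

\begin{lem}\label{scale} The functions $f_\alpha$ can be chosen so that, whenever $\delta < \omega_1$ is zero or a limit ordinal, $\Alg_{\delta+1}$ is not solvable and $\Alg_{\delta+\omega}$ is solvable.
\end{lem}

\begin{pf} We use transfinite recursion, starting from $f_0 = 0$. At a limit $\delta$, enumerate the smaller ordinals as $\alpha_0, \alpha_1, \dots$ and put
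$$f_\delta(n) := 1 + \max_{r \leq |n|} f_{\alpha_r}(n).$$
For each $\alpha < \delta$, we have $f_\alpha(n) < f_\delta(n)$ for all but finitely many $n$. So (\ref{dominate}) is maintained and $\Alg_\delta = \bigcup_{\alpha<\delta} \Alg_\alpha$.

At a successor, we choose a set $U_\alpha \subseteq \Z$ and obtain $f_{\alpha+1}$ by adding its indicator function to $f_\alpha$. This maintains (\ref{dominate}), and $U_\alpha = \{n : f_\alpha(n) < f_{\alpha+1}(n)\}$. For $\gamma \leq \alpha$, the set $\{n : f_{\alpha+1}(n) < f_\gamma(n)\}$ is finite, and $\{n : f_\gamma(n) < f_{\alpha+1}(n)\}$ differs finitely from $\{n : f_\gamma(n) < f_\alpha(n)\} \cup U_\alpha$. Hence $\Alg_{\alpha+1} = \Alg_\alpha[U_\alpha]$.

Now let $\delta$ be zero or a limit. Choose $U_\delta$ by Lemma~\ref{generic}, so that $\Alg_{\delta+1}$ is not solvable. For the subsequent choices, fix a surjection $r \mapsto (r', r'')$ from the positive integers onto $\N \times \N$ with $r' \leq r$, and enumerate each algebra when it is constructed. For $r \geq 1$, choose $U_{\delta+r}$ so that $\partial U_{\delta+r}$ is the $r''$-th member of $\Alg_{\delta+r'}$. Every member of $\Alg_{\delta+\omega} = \bigcup_r \Alg_{\delta+r}$ is treated at some step, so this algebra is solvable.
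\end{pf}

\begin{prop}\label{propC} The CAL formula $\theta_{\mathsf{C}}$ is not expressible in $\Lang^{\mathsf{A},\mathsf{B},\mathsf{G}}$.
\end{prop}

\begin{pf} By Lemma~\ref{forget} and Proposition~\ref{stabilization}, each formula of $\Lang^{\mathsf{A},\mathsf{B},\mathsf{G}}_\Phi$ has the same truth value at $h_0$ in $M_\beta$ for all sufficiently large $\beta < \omega_1$. By Lemmata~\ref{game} and~\ref{scale}, $\theta_{\mathsf{C}}$ is true at $h_0$ in $M_{\delta+1}$ and false at $h_0$ in $M_{\delta+\omega}$, for every limit $\delta < \omega_1$.
\end{pf}

\section{Arbitrary and Boolean Announcements}\label{small}

For each of the two remaining quantifiers, a single $\Phi$-morphism that erases one hidden atom suffices.

\subsection{From Arbitrary to Boolean Announcements}

In the first example, the hidden atom makes a set Boolean that was already definable.

\begin{prop}\label{propB} The BAPAL formula $\theta_{\mathsf{B}} := \boo k_b \hk_a \neg p$ is not expressible in $\Lang^{\mathsf{A},\mathsf{G},\mathsf{C}}$, even over finite models.
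\end{prop}

\begin{pf} Let $K$ have states $1, 2, 3$, with $a$-cells $\{1\}, \{2,3\}$, with $b$-cells $\{1,2\}, \{3\}$, and with $p$ true at $1$ and $2$. Let $M$ be $K$ together with a name $q$ for state $1$. Announcing $\neg q$ shows that $M, 2 \vDash \theta_{\mathsf{B}}$. In $K$, every Boolean set containing $2$ also contains $1$, where $\hk_a\neg p$ fails. So $K, 2 \nvDash \theta_{\mathsf{B}}$.

We claim that $[\varphi]^{K|X} = [\varphi]^{M|X}$ for all $X \subseteq \{1,2,3\}$ and $\varphi \in \Lang^{\mathsf{A},\mathsf{G},\mathsf{C}}_\Phi$.

If $3 \notin X$, all states of $X$ agree on $\Phi$. On models with this property, a formula of $\Lang_\Phi$ is equivalent to the propositional formula obtained by erasing the $k_i$ and the quantifiers and reading $\langle\psi\rangle\chi$ as $\psi \wedge \chi$. This proves the claim for such $X$.

If $3 \in X$, every subset of $X$ is definable in $K|X$, and hence in $M|X$. Indeed, $\neg p$ defines state $3$, and when all three states are present, $k_a p$ defines state $1$. So the quantifiers $\arb$, $\grp{J}$, and $\coa{J}$ range over the same sets in both models. The claim now follows by induction on $\varphi$, for all $X$ simultaneously.
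\end{pf}

\subsection{From Boolean to Arbitrary Announcements}

In the second example, the hidden atom is independent of everything else. Only an arbitrary announcement can correlate it with what the agents know. Let
$$\theta_{\mathsf{A}} := \arb\big( k_b \hk_a k_b \neg p \wedge \arb( k_a p \wedge \hk_b \hk_a \neg p ) \big).$$

\begin{prop}\label{propA} The APAL formula $\theta_{\mathsf{A}}$ is not expressible in $\Lang^{\mathsf{B},\mathsf{G},\mathsf{C}}$, even over finite models.
\end{prop}

\begin{pf} Let $K$ have states $1, \dots, 5$, with $a$-cells $\{1,2\}, \{3,4\}, \{5\}$, with $b$-cells $\{1\}, \{2,3\}, \{4,5\}$, and with $p$ true at $2$, $3$, and $5$. Let $M$ have the states $(x,\varepsilon)$ with $\varepsilon \in \{0,1\}$, and put $\pi(x,\varepsilon) := x$. The cells of $M$ and the extension of $p$ are the inverse images of those of $K$. A hidden atom $q$ is true exactly where $\varepsilon = 1$.

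\emph{The formula separates the models.} In $K$, the formulas $k_b\neg p$, $\neg p \wedge \hk_b p$, and $k_a p$ define the states $1$, $4$, and $5$. The states $2$ and $3$ are the $p$-states in the $a$-cells of $1$ and $4$. Using $q$ as well, every set of states of $M$ is definable. Announcing first $\{(1,1), (2,0), (3,0), (4,0)\}$ and then $\neg q$ shows that $M, (2,0) \vDash \theta_{\mathsf{A}}$.

Suppose that $X$ witnesses $K, 2 \vDash \theta_{\mathsf{A}}$. The second conjunct requires a definable set of $K|X$ that contains $2$, $3$, and $4$ but not $1$. The first conjunct then forces $1 \in X$ and $5 \notin X$. But $x \mapsto 5 - x$ is an automorphism of $K|\{1,2,3,4\}$, so no definable set separates $1$ from $4$. Hence $K, 2 \nvDash \theta_{\mathsf{A}}$.

\emph{The other quantifiers do not separate them.} Call a set $Z$ \emph{uniform} if $Z = \pi^{-1}(E) \cap P$ for some set $E$ of states of $K$ and some Boolean set $P$ of $M$. We may take $E = \pi(Z)$. For $D \subseteq E$, the set $D^* := \pi^{-1}(D) \cap Z$ is uniform and has image $D$. We record three facts.
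\begin{itemize}
\item[1.] The map $\pi$ is a $\Phi$-morphism from $M|Z$ to $K|E$, because two states of $M$ share a cell if and only if their images do. Since only $p$ matters in $K$, if $D$ is Boolean or definable in $K|E$, then so is $D^*$ in $M|Z$.

\item[2.] If $Z'$ is Boolean in $M|Z$, then $Z'$ is uniform and $\pi(Z')$ is Boolean in $K|E$. Indeed, $Z' = \pi^{-1}(E) \cap P'$ for a Boolean set $P'$ of $M$. So $\pi(Z') = E \cap \pi(P')$, and $\pi(P')$ is Boolean in $K$.

\item[3.] The $J$-sets of $M|Z$ are exactly the sets $D^*$ with $D$ a $J$-set of $K|E$. To see this, consider the sets $\{(x,\varepsilon) \in Z : x \in D_\varepsilon\}$ with $D_0$ and $D_1$ definable in $K|E$. They include the extensions of atoms and are closed under Boolean operations. The image of such a set is $\bigcup_\varepsilon \big( D_\varepsilon \cap \{x : (x,\varepsilon) \in P\} \big)$, which is definable in $K|E$. So the union of the $i$-cells meeting such a set is $D^*$ for a definable union $D$ of $i$-cells of $K|E$. It follows that all definable sets of $M|Z$ have the stated form, and that every definable union of $i$-cells is such a $D^*$. The converse holds by 1., and $D \mapsto D^*$ commutes with intersections.
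\end{itemize}
By induction on $\varphi \in \Lang^{\mathsf{B},\mathsf{G},\mathsf{C}}_\Phi$, we obtain for all uniform $Z$ and all $w \in Z$ that
$$M|Z, w \vDash \varphi \quad \mbox{if and only if} \quad K|\pi(Z), \pi(w) \vDash \varphi.$$
Atoms and $k_i$ are handled by 1. For $\langle\psi\rangle\chi$, the induction hypothesis shows that $\psi$ has extensions $D^*$ and $D$ in the two models, and then it applies to $\chi$ and $D^*$. The quantifier $\boo$ is handled by 1.\ and 2., and the quantifiers $\grp{J}$ and $\coa{J}$ by 3. Taking for $Z$ the set of all states, no formula of $\Lang^{\mathsf{B},\mathsf{G},\mathsf{C}}_\Phi$ separates $M, (2,0)$ from $K, 2$.
\end{pf}

\section{Lattice of Announcement Logics}

Write $\Lang^{\Q} \preceq \Lang^{\Q'}$ if every formula of $\Lang^{\Q}$ is expressible in $\Lang^{\Q'}$. The preceding sections determine this relation completely.

\begin{cor}\label{main} Let $I$ be a finite set of at least two agents. For all $\Q, \Q' \subseteq \{\mathsf{A},\mathsf{B},\mathsf{G},\mathsf{C}\}$,
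$$\Lang^{\Q} \preceq \Lang^{\Q'} \quad \mbox{if and only if} \quad \Q \subseteq \Q'.$$
In particular, APAL, BAPAL, GAL, and CAL are pairwise incomparable in expressive power.
\end{cor}

\begin{pf} If $\Q \subseteq \Q'$, then $\Lang^{\Q} \subseteq \Lang^{\Q'}$. Otherwise, take $\mathsf{X} \in \Q \setminus \Q'$. The formula $\theta_{\mathsf{X}}$ belongs to $\Lang^{\Q}$. By Proposition~\ref{propG}, \ref{propC}, \ref{propB}, or~\ref{propA}, it is not expressible with the other three kinds of quantifier, and hence not in $\Lang^{\Q'}$.
\end{pf}

\section{Discussion}

We showed that arbitrary, Boolean, group, and coalition announcements are four independent notions. Table~\ref{relations} relates this to the literature. Each of the four propositions yields an entire column of the table. The restriction to at least two agents is needed, since with one agent APAL is no more expressive than epistemic logic (Balbiani et al., 2008).

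\begin{table}[ht]
\caption{The logic in the row does not subsume the logic in the column. Entries give the earlier source where we know of one. Those in bold answer the two questions of the introduction.\label{relations}}
\begin{center}
\small
\begin{tabular}{l|llll}
 & APAL & BAPAL & GAL & CAL\\
\hline
APAL & -- & \textbf{Prop.~\ref{propB}} & \textbf{Prop.~\ref{propG}} & \textbf{Prop.~\ref{propC}}\\
BAPAL & van Ditmarsch and French (2022) & -- & Prop.~\ref{propG} & Prop.~\ref{propC}\\
GAL & {\AA}gotnes et al.\ (2010) & Prop.~\ref{propB} & -- & \textbf{Prop.~\ref{propC}}\\
CAL & French et al.\ (2019) & Prop.~\ref{propB} & French et al.\ (2019) & --
\end{tabular}
\end{center}
\end{table}

The separation of coalitions from groups has a game-theoretic reading. In a game with fixed strategy sets, what a player can guarantee is the same whether her opponent moves simultaneously or afterwards. With announcements, the strategies are the definable sets, and the first move can shrink the strategy set of the second player. Proposition~\ref{propC} shows that no nesting of sequential announcements makes up for this.

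The invariance arguments use only one property of the operators $k_i$ in the formula under consideration, namely that they are preserved by $\Phi$-morphisms. Common knowledge has this property too. So the four formulas remain inexpressible if common knowledge operators are added, as long as the quantifiers keep their present ranges.

Propositions~\ref{propG}, \ref{propB}, and~\ref{propA} hold over finite models, whereas the proof of Proposition~\ref{propC} uses countably infinite ones. We do not know whether every formula of CAL agrees with some formula of GAL on all finite models. It would also be interesting to add to the lattice the quantifier over positive announcements of van Ditmarsch, French, and Hales (2021).

\section*{References}

\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\small

\item {\AA}gotnes, T., Balbiani, P., van Ditmarsch, H., and Seban, P. (2010). Group announcement logic, \emph{Journal of Applied Logic} 8, 62--81.

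\item {\AA}gotnes, T. and van Ditmarsch, H. (2008). Coalitions and announcements, \emph{Proceedings of AAMAS 2008}.

\item {\AA}gotnes, T., van Ditmarsch, H., and French, T. (2016). The undecidability of quantified announcements, \emph{Studia Logica} 104, 597--640.

\item Balbiani, P., Baltag, A., van Ditmarsch, H., Herzig, A., Hoshi, T., and de Lima, T. (2008). `Knowable' as `known after an announcement', \emph{Review of Symbolic Logic} 1, 305--334.

\item Baltag, A., \"Ozg\"un, A., and Vargas Sandoval, A.L. (2023). Arbitrary public announcement logic with memory, \emph{Journal of Philosophical Logic} 52.

\item Belardinelli, G. and Schipper, B.C. (2024). Implicit knowledge in unawareness structures, arXiv:2311.03608, version of May 2024.

\item van Ditmarsch, H. (2023). To be announced, \emph{Information and Computation} 292. arXiv:2004.05802.

\item van Ditmarsch, H. and French, T. (2022). Quantifying over Boolean announcements, \emph{Logical Methods in Computer Science} 18. arXiv:1712.05310.

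\item van Ditmarsch, H., French, T., and Hales, J. (2021). Positive announcements, \emph{Studia Logica} 109. arXiv:1803.01696.

\item van Ditmarsch, H., French, T., Vel\'azquez-Quesada, F.R., and W\'ang, Y.N. (2018). Implicit, explicit and speculative knowledge, \emph{Artificial Intelligence} 256, 35--67.

\item Fagin, R. and Halpern, J.Y. (1988). Belief, awareness, and limited reasoning, \emph{Artificial Intelligence} 34, 39--76.

\item French, T., Galimullin, R., van Ditmarsch, H., and Alechina, N. (2019). Groups versus coalitions: On the relative expressivity of GAL and CAL, \emph{Proceedings of AAMAS 2019}.

\item Galimullin, R. (2021). Coalition and relativised group announcement logic, \emph{Journal of Logic, Language and Information} 30.

\item Galimullin, R. and Kuijer, L.B. (2023). Satisfiability of arbitrary public announcement logic with common knowledge is $\Sigma^1_1$-hard, \emph{Proceedings of TARK 2023}. arXiv:2307.05060.

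\item Heifetz, A., Meier, M., and Schipper, B.C. (2006). Interactive unawareness, \emph{Journal of Economic Theory} 130, 78--94.

\item Plaza, J. (1989). Logics of public communications. Reprinted in \emph{Synthese} 158 (2007), 165--179.

\end{list}

\end{document}
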